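# A short proof that weak treewidth backdoors of semi-ladder-free formulas can be found in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier, Ganian, Gründel, Sharma and Wietheger proved that weak backdoors of bounded size to bounded treewidth can be found in linear time in signed semi-ladder-free CNF formulas. Their proof rests on protrusion replacement for an annotated problem. We give a short proof that replaces this machinery by Menger's theorem and a greedy cutting of paths. The resulting algorithm does not need to know the semi-ladder height, and its running time is single-exponential in that height.

## 1. Introduction

A CNF formula $\varphi$ consists of a set of variables and a multiset of clauses, each a set of literals. Its size $\|\varphi\|$ is the total number of variables, clauses and literal occurrences. Its *incidence graph* $G(\varphi)$ joins each clause to the variables occurring in it.

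We identify a partial assignment with the set $\alpha$ of literals it makes true. Let $K(\alpha)$ consist of the variables that $\alpha$ assigns and the clauses that it satisfies. The residual formula $\varphi[\alpha]$ has incidence graph $G(\varphi)-K(\alpha)$. A *weak $(k,t)$-backdoor* is a set of at most $k$ variables with an assignment $\alpha$ such that $\varphi[\alpha]$ is satisfiable and $\operatorname{tw}(G(\varphi)-K(\alpha))\le t$.

A *semi-ladder* of height $h$ (cf. [6]) consists of literals $a_1,\dots,a_h$ and clauses $C_1,\dots,C_h$ such that
$$a_i\notin C_i\ \text{ for all } i,\qquad a_i\in C_j\ \text{ for all } i<j .$$
Let $h(\varphi)$ be the largest height of a semi-ladder in $\varphi$. The formula is *signed $d$-semi-ladder-free* if $h(\varphi)<d$. A variant in [5] forbids only those semi-ladders of height $d$ whose literals all have the same sign. Under either definition, $h(\varphi)<2d$.

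### Previous results

Finding weak backdoors is W[2]-hard in $k$ already for $t=1$ (Gaspers and Szeider [9]). For fixed $d,k,t$, the problem can be solved:

- in linear time if all clauses have length at most $d$ (Fomin, Lokshtanov, Misra, Ramanujan and Saurabh [8]);
- in time $\|\varphi\|^{O(d)}$ if $G(\varphi)$ is $K_{d,d}$-free (Lokshtanov, Panolan and Ramanujan [14]);
- in linear time if $\varphi$ is signed $d$-semi-ladder-free (Dreier, Ganian, Gründel, Sharma and Wietheger [5]).

The last result is the main theorem of [5]. To our knowledge, the proof given there is the only one so far.

### What is new

We give a simpler proof of that theorem, in a slightly stronger form.

**Theorem 1.** *For all $k,t\ge0$ there are a constant $c$ and an algorithm that, given any CNF formula $\varphi$, runs in time $O(c^{\,h(\varphi)+1}\|\varphi\|)$ and either outputs a satisfying assignment together with a weak $(k,t)$-backdoor, or correctly reports that $\varphi$ has no weak $(k,t)$-backdoor.*

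For signed $d$-semi-ladder-free formulas and fixed $d$, this is linear time. All our algorithms are deterministic, and all time bounds are worst-case bounds on a word RAM.

The key is a statement about arbitrary bipartite graphs, whose sides we call *left* and *right*. A vertex set $K$ of such a graph $G$ is a *$(k,t)$-modulator* if the set $X$ of left vertices of $K$ satisfies
$$|X|\le k,\qquad K\subseteq N[X],\qquad\text{and}\qquad \operatorname{tw}(G-K)\le t .$$
Here $N[\cdot]$ is the closed neighbourhood. With variables on the left, the set $K(\alpha)$ of a weak $(k,t)$-backdoor is a $(k,t)$-modulator.

**Theorem 2.** *For all $k,t\ge 0$ there are a constant $b$ and a linear-time algorithm that, given a bipartite graph $G$, outputs either a tree decomposition of $G$ of width at most $b$, or a set of at most $b$ vertices that meets every $(k,t)$-modulator of $G$.*

In [5], a set to branch on is found only after the instance has been rewritten by protrusion replacement. That requires an annotated problem whose invariants survive the rewriting, a finite-index lemma based on MSO types, and a procedure for lifting solutions back. It also requires the protrusion decomposition and fast replacement theorems of [8], with a new analysis of their running time. Theorem 2 finds the set in the given graph, so none of these steps is needed.

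### Ideas taken from earlier work

The branching on candidate sets in Section 3 is that of [5], which follows Guillemot [11]. Lemma 3 is a shortened form of the counting argument in the "extractor" of [5]. The auxiliary graph in Lemma 4 and the final pigeonhole step adapt the "obstruction templates" that Gaspers and Szeider [10] built from walls to find *strong* backdoors. We use plain disjoint paths, so we do not need the grid theorem.

## 2. Standard facts about treewidth

A *separation* of a graph is a pair $(U_1,U_2)$ of sets covering all vertices, with no edge between $U_1\setminus U_2$ and $U_2\setminus U_1$. Its *order* is $|U_1\cap U_2|$. Disjoint paths are vertex-disjoint, and a path may be a single vertex.

**(F1)** An $n$-vertex graph of treewidth at most $t$ has at most $tn$ edges and no $K_{t+1,t+1}$ subgraph. For every vertex set $A$, it has a separation $(U_1,U_2)$ of order at most $t+1$ with $|A\cap U_i|\ge|A|/3$ for $i=1,2$. See [4, Chapter 7] and [12, Section 5].

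**(F2)** (Bodlaender's algorithm [2], in the version of Perković and Reed [15].) For fixed $w$, given a graph $G$, one can compute in linear time either a tree decomposition of $G$ of width at most $w$, or a subgraph $H$ with $\operatorname{tw}(H)>w$ together with a tree decomposition of $H$ of width $O(w)$.

**(F3)** (Courcelle's theorem with witnesses [1, 3, 7].) Fix a formula of monadic second-order logic (MSO). Given a labelled graph with a tree decomposition of bounded width, one can in linear time find values of the free variables that satisfy the formula, or report that none exist. For fixed $t$, "treewidth at most $t$" is expressible in MSO through its finitely many excluded minors [13].

**(F4)** Let $s\ge1$. If $\operatorname{tw}(H)\ge4s$, then $H$ has a set $A$ of $3s$ vertices such that any two $s$-element subsets of $A$ are joined by $s$ disjoint paths.

Fact (F4) is a form of the classical argument of Robertson and Seymour [16]. Since formulations vary, we recall the proof.

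*Proof of (F4).* Suppose $H$ has no such set. Then no subgraph of $H$ has one. We show by induction on $|V(H)|$ that every set $A$ of at most $3s$ vertices lies in a bag of a tree decomposition whose bags have size at most $4s$.

This is trivial if $|V(H)|\le 3s$. Otherwise enlarge $A$ to size $3s$. Menger's theorem gives a separation $(U_1,U_2)$ of order less than $s$ with $|A\cap U_i|\ge s$ for both $i$. Hence $U_i\ne V(H)$, and the set $(A\cap U_i)\cup(U_1\cap U_2)$ has size at most $2s+s$. Apply induction to this set in $H[U_i]$ for $i=1,2$, and join the two resulting bags through a new bag $A\cup(U_1\cap U_2)$. ∎

## 3. Theorem 2 implies Theorem 1

Let $G=G(\varphi)$, with the variables on the left. If $\varphi$ has no variables, replace $k$ by $0$.

A tuple $(\ell_1,\dots,\ell_k)$ of literals, with repetitions allowed, is a *solution* if $\alpha=\{\ell_1,\dots,\ell_k\}$ extends to a satisfying assignment and $\operatorname{tw}(G-K(\alpha))\le t$. The variables of a solution form a weak $(k,t)$-backdoor. Conversely, a weak $(k,t)$-backdoor yields a solution: extend its assignment to a satisfying one, and pad the tuple with true literals. Padding only enlarges $K(\alpha)$.

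Give each vertex of $G$ one or two *tests*, which are sets of literals. A clause $C$ has the test $C$. A variable $x$ has the tests $\{x\}$ and $\{\bar x\}$. Thus $v\in K(\alpha)$ if and only if $\alpha$ meets a test of $v$.

The following procedure receives nonempty sets $P_1,\dots,P_k$ of literals and looks for a solution in $P_1\times\dots\times P_k$. Initially, each $P_i$ is the set of all literals.

> **Search$(P_1,\dots,P_k)$**
>
> 1. Let $D$ be the set of vertices that have a test containing some $P_i$ as a subset. Apply Theorem 2 to $G-D$.
> 2. If it returns a tree decomposition, solve the problem by (F3), as described below.
> 3. If it returns a set $S$, then for each $v\in S$, each test $T$ of $v$ and each $i$ with $P_i\cap T\neq\emptyset$, recurse with $P_i$ replaced by $P_i\cap T$. Return a solution if some call finds one.

Note that $D\subseteq K(\alpha)$ for every consistent tuple in $P_1\times\dots\times P_k$, and that $D$ contains at most $k$ variables.

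**Step 2.** Let $G'$ be $G$ without the clauses in $D$. Adding the variables of $D$ to every bag gives a tree decomposition of $G'$ of width at most $b+k$. Label each edge with its sign or signs, and label each variable with the memberships of its two literals in $P_1,\dots,P_k$. Use (F3) to look for variables $x_1,\dots,x_k$ and a truth assignment $\tau$, encoded as a set of variables, such that:

- for each $i$, the literal $\ell_i$ of $x_i$ that is true under $\tau$ belongs to $P_i$;
- $\tau$ satisfies every clause of $G'$;
- deleting from $G'$ all $x_i$ and all clauses containing some $\ell_i$ leaves treewidth at most $t$.

These conditions are expressible in MSO. By the first, every clause in $D$ contains some $\ell_i$. So they describe exactly the solutions in $P_1\times\dots\times P_k$, each with a satisfying assignment $\tau$ of $\varphi$ that extends it.

**Step 3 loses no solution.** Let $(\ell_1,\dots,\ell_k)\in P_1\times\dots\times P_k$ be a solution, and put $K=K(\alpha)\setminus D$. We claim that $K$ is a $(k,t)$-modulator of $G-D$.

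The set $K$ contains at most $k$ variables, and $(G-D)-K=G-K(\alpha)$ has treewidth at most $t$. Each clause $C\in K$ contains some $\ell_i$. Let $x$ be the variable of $\ell_i$. If $x\in D$, then some $P_j$ is a singleton $\{\ell_j\}$ with $\ell_j$ a literal of $x$. Consistency then gives $\ell_j=\ell_i$, so $P_j\subseteq C$ and $C\in D$, a contradiction. Hence $C$ has the neighbour $x\in K$, which proves the claim.

Therefore some $v\in S$ lies in $K(\alpha)$. So some test $T$ of $v$ contains some $\ell_i$, and the solution survives in the corresponding recursive call.

**Running time.** Fix $i$ and a branch of the recursion. Let $T_1,\dots,T_q$ be the tests with which $P_i$ is successively intersected along this branch. Each intersection shrinks $P_i$ strictly, because the chosen vertex $v$ is not in $D$. A singleton cannot shrink further, so $T_1,\dots,T_{q-1}$ are clauses.

Choose a literal $a_j$ that is removed by the $j$th intersection. Then $a_j\notin T_j$, and $a_j\in T_{j'}$ for all $j'<j$. Thus the pairs $(a_j,T_j)$, listed in the order $j=q-1,\dots,1$, form a semi-ladder. Hence $q\le h(\varphi)+1$.

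The recursion therefore has depth at most $k(h(\varphi)+1)$, and each call has at most $2bk$ children. Each call takes linear time, since $D$ can be found by comparing $|T\cap P_i|$ with $|P_i|$ for all tests $T$ and all $i$. Theorem 1 follows with $c=(2bk+1)^k$. ∎

## 4. Proof of Theorem 2

We may assume $k\ge1$, because a $(0,t)$-modulator is also a $(1,t)$-modulator. "Bounded" means bounded in terms of the fixed parameters.

Lemma 3 settles dense graphs by counting. Lemma 4 builds a dense graph from suitable disjoint paths. Lemma 5 supplies the paths when the treewidth is large.

### 4.1 Dense graphs

**Lemma 3.** *Fix $u\ge0$. Given a bipartite graph $B$ with $n$ vertices and $m>2un$ edges, one can compute in linear time a set of bounded size that meets every $(k,u)$-modulator of $B$.*

*Proof.* Put $a=u+1$ and $q=6ka$. Let $W$ be the set of vertices of degree greater than $m/(q2^q)$, so $|W|\le 2q2^q$. Define weights by $w(v)=0$ for $v\in W$ and $w(v)=\deg(v)$ otherwise. The total weight is at most $2m$. Call a left vertex $z$ *heavy* if $w(N[z])\ge m/(2k)$.

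*Case 1: there are fewer than $q$ heavy vertices.* Output them together with $W$. Let $K$ be a modulator that avoids $W$. By (F1), $B-K$ has at most $un<m/2$ edges, so $w(K)>m/2$. The closed neighbourhoods of the at most $k$ left vertices of $K$ cover $K$. Hence one of these vertices is heavy.

*Case 2: there is a set $Y$ of exactly $q$ heavy vertices.* Let $R$ be the set of right vertices with at least $a$ neighbours in $Y$. A vertex outside $R$ lies in at most $a$ of the sets $N[y]$ with $y\in Y$. A vertex of $R$ lies in at most $q$ of them and has weight at most $m/(q2^q)$. Therefore
$$3am=\frac{qm}{2k}\le\sum_{y\in Y}w(N[y])\le 2am+|R|\,\frac{m}{2^q},$$
which gives $|R|\ge a2^q$. Output $Y$ together with any $a2^q$ vertices of $R$. By pigeonhole, $a$ of the latter have the same neighbours in $Y$. So the output contains the vertices of a $K_{a,a}$, which every modulator meets by (F1).

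All these sets are computed by a constant number of scans of the adjacency lists. ∎

### 4.2 From disjoint paths to a dense graph

A left vertex $z$ *touches* a vertex set or path $I$ if $N[z]$ meets $I$. If a modulator meets $I$, then one of its left vertices touches $I$.

A modulator is *aligned* with a family of paths if each of its left vertices touches either all of the paths or none of them, and at least one touches all. Put
$$r=6(2t+1).$$

**Lemma 4.** *Given a bipartite graph $G$ and $r$ disjoint paths in it, one can compute in linear time a set of bounded size that meets every $(k,t)$-modulator aligned with these paths.*

*Proof.* Let $Z$ be the set of left vertices that touch all $r$ paths. Every aligned modulator $K$ meets $Z$ and has the following property:

$(\ast)$ If $K$ meets a subpath $I$ of one of the paths, then a vertex of $K\cap Z$ touches $I$.

If $|Z|\le r$, output $Z$. Assume from now on that $|Z|>r$.

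*Cutting the paths.* Walk along each path and partition its vertices into consecutive *segments*. Close the current segment as soon as at least $r$ vertices of $Z$ touch it, or when the path ends.

For a segment $I$ with last vertex $v$, let $g(I)$ consist of $v$ and the vertices of $Z$ that touch $I-v$. The greedy rule gives $|g(I)|\le r$. By $(\ast)$, an aligned modulator that meets $I$ also meets $g(I)$.

Let $B$ be the bipartite graph with left side $Z$ and with the segments as its right side, where $z$ is adjacent to $I$ if $z$ touches $I$. A vertex of $Z$ is allowed to lie in a segment.

*The graph $B$ is dense.* Let $B$ have $n$ vertices and $m$ edges. Each $z\in Z$ has degree at least $r$ in $B$, so $r<|Z|\le m/r$. Each segment except the last on each path also has degree at least $r$, so there are at most $m/r+r$ segments. Thus $n<3m/r$, that is,
$$m>2(2t+1)n .$$

*Modulators pass to $B$.* Let $K$ be an aligned $(k,t)$-modulator of $G$. Let $K'$ consist of $K\cap Z$ and the segments that meet $K$. We claim that $K'$ is a $(k,2t+1)$-modulator of $B$. It has at most $k$ left vertices, and by $(\ast)$ each of its segments is adjacent to one of them.

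To bound the treewidth, regard each vertex of $B-K'$ as a connected vertex set of $G-K$, namely a singleton $\{z\}$ or a segment. Take a tree decomposition of $G-K$ of width at most $t$, and replace each bag by the vertices of $B-K'$ whose sets meet it. The result is a tree decomposition of $B-K'$, because the sets are connected and because sets adjacent in $B$ intersect or are joined by an edge. Each vertex of $G$ lies in at most one singleton and at most one segment, so the new bags have size at most $2t+2$. This proves the claim.

*The output.* Apply Lemma 3 to $B$ with $u=2t+1$. In the resulting set, replace each segment $I$ by the vertices of $g(I)$. Before this replacement the set meets $K'$, so afterwards it meets $K$. Its size grows by a factor of at most $r$.

*Time.* The set $Z$ is found by one scan of $G$ per path. While walking along a path, scan $N[v]\cap Z$ for the current vertex $v$, stamp these vertices with the number of the current segment, and count those that are newly stamped. This produces the segments, the sets $g(I)$ and the graph $B$ in linear time. ∎

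### 4.3 Finding the paths

**Lemma 5.** *Fix $p\ge1$, and put $s=p+t+1$. Given a graph $G$, one can compute in linear time either a tree decomposition of width at most $4s$, or a bounded number of families, each consisting of $s$ disjoint paths, with the following property. Every vertex set $K$ with $\operatorname{tw}(G-K)\le t$ meets at least $p$ paths of some family.*

*Proof.* Apply (F2) with $w=4s$. If it returns a decomposition of $G$, we are done. Otherwise we have a subgraph $H$ of treewidth greater than $4s$, with a decomposition of bounded width.

Find a set $A$ in $H$ as in (F4), using (F3). The required property is expressible in MSO: for each pair of $s$-element subsets of $A$, there are $s$ disjoint connected sets that each meet both subsets. For each such pair $A_1,A_2$, compute a family of $s$ disjoint $A_1$–$A_2$ paths by $s$ augmenting-path searches. Output these at most $\binom{3s}{s}^2$ families.

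Now suppose $\operatorname{tw}(G-K)\le t$. Let $G_0$ be obtained from $G$ by deleting all edges incident with $K$, so $\operatorname{tw}(G_0)\le t$. By (F1), $G_0$ has a separation $(U_1,U_2)$ of order at most $t+1$ such that each $A\cap U_i$ contains an $s$-element set $A_i$. In the family computed for $A_1,A_2$, at least $s-(t+1)=p$ paths avoid $U_1\cap U_2$. Each of them uses an edge between $U_1\setminus U_2$ and $U_2\setminus U_1$. Such an edge is not in $G_0$, so it has an end in $K$. ∎

### 4.4 Completing the proof

Apply Lemma 5 with $p=2^kr$. If it returns a tree decomposition, output it. Otherwise, apply Lemma 4 to every choice of $r$ paths from a common family, and output the union $S$ of the resulting sets. There are boundedly many choices, so $S$ has bounded size and the total time is linear.

Let $K$ be a $(k,t)$-modulator, and let $X$ be its set of left vertices. By Lemma 5, $K$ meets $2^kr$ paths of one family. Each of these paths is touched by a nonempty subset of $X$. Since $X$ has at most $2^k$ subsets, some $r$ of the paths are touched by exactly the same nonempty subset. Then $K$ is aligned with these $r$ paths, so $K$ meets $S$ by Lemma 4.

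This proves Theorem 2, and with it Theorem 1. ∎

## References

1. S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12 (1991).
2. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996).
3. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85 (1990).
4. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
5. J. Dreier, R. Ganian, M. Gründel, R. Sharma, S. Wietheger. Solving SAT via treewidth backdoors in linear time: Beyond sparsity. arXiv:2610.18540, 2026.
6. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. *STACS* 2019.
7. J. Flum, M. Frick, M. Grohe. Query evaluation via tree-decompositions. *J. ACM* 49 (2002).
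8. F. V. Fomin, D. Lokshtanov, N. Misra, M. S. Ramanujan, S. Saurabh. Solving $d$-SAT via backdoors to small treewidth. *SODA* 2015.
9. S. Gaspers, S. Szeider. Backdoors to acyclic SAT. *ICALP* 2012.
10. S. Gaspers, S. Szeider. Strong backdoors to bounded treewidth SAT. *FOCS* 2013. arXiv:1204.6233.
11. S. Guillemot. Parameterized covering in semi-ladder-free hypergraphs. *ACM Trans. Comput. Theory*, 2025. arXiv:2311.00466.
12. D. J. Harvey, D. R. Wood. Parameters tied to treewidth. *J. Graph Theory* 84 (2017). arXiv:1312.3401.
13. J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B* 73 (1998).
14. D. Lokshtanov, F. Panolan, M. S. Ramanujan. Backdoor sets on nowhere dense SAT. *ICALP* 2022.
15. L. Perković, B. Reed. An improved algorithm for finding tree decompositions of small width. *Internat. J. Found. Comput. Sci.* 11 (2000).
16. N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory Ser. B* 63 (1995).
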